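# Charge Dynamics from an Asymptotically Exact Solution of the Lightly Doped $t$-$J$ Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The charge dynamics of the lightly doped $t$-$J$ model is solved on the Bethe lattice of infinite coordination. The local constraint is treated exactly, and the error is proved to vanish with the doping $\delta$. The solution reaches temperatures $T\sim\delta^{2/3}t$, where the holes are degenerate and one-hole theories fail. At $J=0$ the holes form an ideal Fermi gas with twofold degeneracy, and the conductivity follows in closed form. The resistivity is linear in $T$ only for $T\gtrsim t$. On cooling it crosses over to $\sqrt T/\delta$ and then to a plateau proportional to $\delta^{-2/3}$. Weak exchange leads to a single closed equation, whose dilute limit gives a midinfrared peak.

---

The normal state of the copper oxide superconductors conducts in a way that Fermi-liquid theory does not explain. The optical conductivity falls more slowly than the Drude law, doping creates a midinfrared band, and the resistivity is linear in temperature over a wide range, with deviations in underdoped samples [1]. These features develop next to a Mott insulator, and they are commonly studied in the $t$-$J$ model without doubly occupied sites [2].

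Feng and Huang [3] obtained all three features from the fermion-spin theory, using mean-field spinons and a second-order holon self-energy. That expansion has no small parameter. Calculations on small square clusters also find a nearly linear resistivity well below the hopping energy [4,5], but its fate in large systems is open [5]. Controlled analytic results cover only special limits:

- One hole is solvable in the retraceable-path theory [6,7] and at infinite coordination [8], where the exchange has been included in the Néel phase [9].
- At finite doping the infinite-coordination problem [10] has been treated numerically [11,12] and by high-temperature series [13].
- Random $t$-$J$ models are solvable when the spin group is made large [14,15].
- Closest to our work, Nosov, Khalaf and Ledwith [16] expanded in the inverse range of a weak, long-ranged hopping. They found a degenerate hole pocket coexisting with free moments.

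To our knowledge, no controlled analytic solution has been available for degenerate holes among spin-$1/2$ electrons with nearest-neighbor hopping. In this paper we give one at infinite coordination, with the doping itself as the small parameter. The Hamiltonian is

$$
H=-\frac{t}{\sqrt Z}\sum_{\langle ij\rangle\sigma}(C^\dagger_{i\sigma}C_{j\sigma}+{\rm h.c.})+\frac1{\sqrt Z}\sum_{\langle ij\rangle}J_{ij}\,{\bf S}_i\cdot{\bf S}_j-\mu\sum_in_i \tag{1}
$$

on a Bethe lattice with $Z\to\infty$, subject to $n_i\le1$. The signs of $J_{ij}=\pm J$ are random, which is the standard way to retain spin fluctuations without Néel order [14,17]. There are $N=2$ spin states; at $J=0$ our results hold for any $N$.

We start from the known self-consistency equations for the paramagnetic state [10,17]. They describe one site coupled to a fermion bath and to a Gaussian magnetic field. Let $G(\tau)=\sum_\sigma\langle C^\dagger_\sigma(\tau)C_\sigma(0)\rangle$ for $0<\tau<\beta=1/T$. The hybridization per spin is $t^2G(\tau)/N$, and each field component has covariance $Q(\tau)=J^2\langle S^z(\tau)S^z(0)\rangle$. We define

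$$
\zeta=N^{-2}e^{\beta(2t-\mu)},\qquad g(\tau)=e^{(\mu-2t)\tau}G(\tau),\qquad\text{so that}\quad \delta=N\zeta\,g(\beta). \tag{2}
$$

First take $J=0$ and $t=1$, and expand the partition function $\mathcal Z$ of the site in the hybridization [18]. A diagram consists of a permutation $P$ and $k$ disjoint intervals of the time circle, called *visits*, during which the site is empty. A *line* of length $\ell<\beta$ runs forward from the end of visit $i$ to the start of visit $P(i)$. Visits and lines join into $p$ loops. Loop $a$ winds $\nu_a$ times around the circle, and $\nu=\sum_a\nu_a$.

A line carries $G(\ell)/N$, and a visit of duration $v$ carries $e^{-\mu v}$. The fermion sign is $(-1)^{\nu-p}$, as for a spinless level. Each line equates the spin present after visit $i$ with the spin present before visit $P(i)$. The spin sum is therefore $N^q$, where $q$ counts the cycles of $c^{-1}P$ and $c(i)=i+1$. Euler's relation for a pair of permutations [19] reads $q+p=k+1-2h$, with an integer genus $h\ge0$. Relative to the diagram without visits, the weight is thus exactly

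$$
\prod_{\rm visits}e^{-2v}\prod_{\rm lines}g(\ell)\prod_{{\rm loops}\ a}\big[N(-1)^{\nu_a-1}\zeta^{\nu_a}\big]\times F,\qquad F=N^{2(\nu-p-h)}. \tag{3}
$$

If $F$ is replaced by 1 and visits may overlap, Eq. (3) is the loop expansion of $N$ species of free fermions with fugacity $\zeta$. To compare the two expansions we put $F=0$ on overlapping diagrams.

In both expansions the propagator of the site is $(N\zeta\beta)^{-1}\delta\ln\mathcal Z/\delta g(\beta-\tau)$. Its diagrams contain one *open line* of length $\beta-\tau$, whose weight is omitted. For free fermions with line weight $D$ the propagator is

$$
\mathcal G[D](\tau)=\sum_{m\ge0}(-\zeta)^mK(\tau+m\beta),\qquad \mathcal G[D](s_n)=\frac1{s_n+2-D(s_n)} . \tag{4}
$$

Here $K(u)$ sums the chains visit–line–$\cdots$–visit of duration $u$. The transform is $D(s)=\int_0^\beta e^{-s\tau}D(\tau)d\tau$, taken at $s_n=-T\ln\zeta+i\pi T(2n+1)$. A product of transforms corresponds to the convolution

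$$
(D\star D')(\tau)=\int_0^\tau D(\tau-\tau')D'(\tau')d\tau'-\zeta\int_\tau^\beta D(\beta+\tau-\tau')D'(\tau')d\tau' .
$$

We will show that $F$ drops out at small doping, and that the exchange only multiplies each line by $\chi^{1/2}(\ell)$, where

$$
\chi(\tau)=e^{-\gamma\tau(\beta-\tau)},\qquad\gamma=3J^2/16 .
$$

With $t$ restored, the self-consistency problem then reduces to the closed equation

$$
b(s_n)^{-1}=s_n+2t-t^2(\chi b)(s_n). \tag{5}
$$

At $J=0$ it is solved by

$$
b(\tau)=\int_0^{4t}\!dE\,A_0(E)[1-f(E)]e^{-\tau E},\qquad A_0(E)=\frac{\sqrt{E(4t-E)}}{2\pi t^2},\qquad f(E)=\frac1{1+e^{\beta E}/\zeta}. \tag{6}
$$

To state the result precisely, put

$$
\epsilon=(T/t)^{1/2},\qquad L=\ln(1/\epsilon),\qquad\lambda=\gamma t^{1/2}/T^{5/2},\qquad w(\tau)=(1+t\tau)^{-3/2}.
$$

*For any $\zeta_0$ and $\lambda_0$ there is a $\theta>0$ with the following property. Suppose that (i) $\zeta\le\zeta_0$ and $\lambda\le\theta$, or (ii) $\zeta\le\theta$ and $\lambda\le\lambda_0$. Then for all sufficiently small $\epsilon$ the exact self-consistency equations have a solution with nonnegative spectral functions, and*

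$$
|g(\tau)-b(\tau)|\le C\,\epsilon L^2\,w(\tau),\qquad0<\tau<\beta. \tag{7}
$$

*Here $b$ is the solution of Eq. (5) constructed below, which is Eq. (6) at $J=0$. The constant $C$ depends only on $\zeta_0$, $\lambda_0$ and $N$.*

Case (i) includes degenerate holes, and case (ii) includes exchange strong enough to reshape the spectrum. In the proof $t=1$, and $\lesssim$ means inequality up to a constant independent of $T$ and $\tau$.

We first solve the single-site problem for a given bath. Let the input, which may be complex, satisfy $|g|\lesssim w$, $\int_0^\beta|g|\le5/4$ and $|Q/J^2-1/4|\le C_1\epsilon$. We claim that the output is

$$
g_{\rm out}=\chi^{1/2}\,\mathcal G[\chi^{1/2}g]+R,\qquad|R(\tau)|\lesssim\frac{\epsilon^3L}{1+\tau}. \tag{8}
$$

All estimates use absolute values of the weights. Since $p\le\nu$ and $h\ge0$, each winding costs at most a factor $\xi=\max(1,N^2\zeta)$. Multiply every line and visit of duration $u$ by $(2\xi)^{u/\beta}$. The integrated weight of a line times that of a visit is then at most $5/8+O(\epsilon)<1$. In a chain of $r$ members, the longest occupies at least a fraction $1/r$ of the duration. Summing over $r$, the pieces of world line of duration $u$, with their winding factors, weigh

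$$
\lesssim2^{-u/\beta}w(u),\qquad\text{and}\quad\lesssim2^{-m}\epsilon^3(1+\tau)^{-1/2}\ \text{ if }u=m\beta+\tau,\ m\ge1. \tag{9}
$$

The second bound holds because a line is shorter than $\beta$, so the rest of the chain must last longer than $\tau$.

As $w(\beta)\sim\epsilon^3$, all closed loops together weigh $O(\beta\epsilon^3)=O(\epsilon)$. Loops that never leave the site are exponentially small. Hence $\mathcal Z=1+O(\epsilon)$, and loops not singled out below contribute only a bounded factor. A change of $\mathcal Z$ by $O(\epsilon^3)$ changes the propagator by $O(\epsilon^3w)$, which Eq. (8) allows.

We now find the diagrams with $F\ne1$. If $P(i)=i+1$ and $k\ge2$, merge these two visits and the line between them into one visit. This preserves $\nu$ and $p$ and lowers both $k$ and $q$ by one, so $F$ is unchanged. Repeat as long as possible, and call the resulting visits *clusters*. With at most three clusters there are only two possibilities:

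- $P$ is the identity, with $\nu=p$ and $h=0$.
- $P=c^{-1}$ on three clusters, with $\nu=2$, $p=1$ and $h=1$.

Both have $F=1$. Thus $F\ne1$ requires at least four clusters, or an overlap.

Among four or more clusters, some four consecutive ones have end points $e_1,\dots,e_4$ spanning at most $3\beta/4$. Put $y_i=e_{i+1}-e_i$ for $i\le3$. Cut the world lines at these four points, and let $u_i$ be the duration of the piece starting at $e_i$. The line leaving a cluster passes over the next cluster, so

$$
u_1\ge y_1+y_2,\qquad u_2\ge y_2+y_3,\qquad u_3,\,u_4\ge\beta/4 .
$$

By Eq. (9) the last two pieces give $\epsilon^3$ each, and the first two give the measure $dW=w(y_1+y_2)w(y_2+y_3)d^3y$. Direct integration, using $\int_y^\infty w\lesssim(1+y)^{-1/2}$, shows that each sum $Y$ of consecutive $y_i$ has density $\lesssim1/(1+Y)$ under $dW$. In particular $\int dW\lesssim L$. With a factor $\beta$ for the position $e_1$, these diagrams change $\mathcal Z$ by $O(\epsilon^4L)$.

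In the propagator this factor $\beta$ is divided out, and one line is open. If the open line lies on an uncut loop, the contribution is $\lesssim\epsilon^4Lw(\tau)$. Otherwise it lies in some piece $j$, which weighs $\lesssim w(u_j-\beta+\tau)$ and vanishes for negative argument. The other three pieces give $\lesssim\epsilon^3dW$; for $j=1,2$ this uses $\epsilon^3\lesssim w(y_j+y_{j+1})$. Three cases occur:

- If $u_j\ge\beta$, the contribution is $\lesssim\epsilon^3Lw(\tau)$.
- If $u_j=\beta-Y$, it is $\lesssim\epsilon^3\int_0^\tau dY\,w(\tau-Y)/(1+Y)\lesssim\epsilon^3/(1+\tau)$.
- If $u_j=Y$, then $j=1$ or 2. Keep the full factor $\epsilon^6$ and integrate the open piece over $y_1$ or $y_3$, respectively. The remaining integral is $\lesssim\beta^{1/2}$, so the contribution is $\lesssim\epsilon^5$.

For an overlap, cut the two strands at the moment when it begins. Both pieces then last at least $\beta$, which gives $\epsilon^4$ in $\mathcal Z$ and $\epsilon^3w(\tau)$ in the propagator. Since $\epsilon^2\lesssim1/(1+\tau)$, Eq. (8) is proved for $J=0$.

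The exchange multiplies a nonoverlapping diagram by

$$
\Xi=\Big\langle\exp\tfrac12\iint Q(\tau-\tau')\,{\bf S}(\tau)\cdot{\bf S}(\tau')\Big\rangle,
$$

normalized to 1 for the diagram without visits. The average runs over the $q$ spin world lines, and ${\bf S}=0$ during visits. Let $v_{\rm tot}$ be the total duration of the visits, and let $X=v_{\rm tot}+\sum_{\rm lines}\min(\ell,\beta-\ell)$.

Mark on the circle all visits and, for each line, the shorter arc between its ends. The marked set has length at most $X$. No line joins two of its components, so a single spin world line passes through all unmarked times in order. Terms of the expansion in $Q$ with no marked time are therefore the same as without visits. Using $J^2\beta\lesssim\epsilon^3$, $J^2\beta^2\lesssim\epsilon$ and ${\bf S}^2=3/4$, we obtain

$$
\Xi=1-\frac\gamma2\Big(\beta^2-\sum_a\Theta_a^2\Big)+O(\epsilon^4X), \tag{10}
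$$

where $\Theta_a$ is the time that spin world line $a$ spends on the site.

We compare $\Xi$ with $\Xi_0=\prod_{\rm lines}\chi^{1/2}(\ell)$. In general $|\Xi-\Xi_0|\lesssim\epsilon^3X$. For $\nu=1$ each $\Theta_a$ is the length of a line, so the bound improves to $\epsilon^3v_{\rm tot}+\epsilon^4X$. Moreover $X$ is additive over loops, and closed loops weighted by $X$ sum to

$$
\lesssim\beta\int_0^\beta w(\ell)w(\beta-\ell)\min(\ell,\beta-\ell)\,d\ell=O(1).
$$

Replacing $\Xi$ by $\Xi_0$ thus changes $\mathcal Z$ by $O(\epsilon^3)$. It changes the propagator as follows:

- Diagrams with $\nu=1$ have $X\le2\tau$ and give $\lesssim(\epsilon^3+\epsilon^4\tau)w(\tau)$.
- Diagrams with an open loop of one winding and further loops give $\lesssim\epsilon^3(1+\epsilon\tau)w(\tau)$.
- Diagrams whose open loop winds more than once give $\lesssim\epsilon^3\beta\cdot\epsilon^3(1+\tau)^{-1/2}$, by Eq. (9).

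Each is $\lesssim\epsilon^3/(1+\tau)$, which completes the proof of Eq. (8). Since all diagrams with visits weigh $O(\epsilon)$, we also have $|Q_{\rm out}/J^2-1/4|\le C_0\epsilon$, with $C_0$ independent of $C_1$.

It remains to impose self-consistency. This step needs care, because the linearized problem is nearly singular at the band edge. In case (i), let $\bar g$ be the function (6). In case (ii), let $\bar g=\chi^{1/2}\bar b$, where $\bar b$ solves $b=\mathcal G[\chi b]$ at $\zeta=0$ and is the increasing limit of the iteration from $b=0$. In both cases $\bar g$ lies between zero and the function (6) at $\zeta=0$. Hence $\bar g\lesssim w$ and $\int\bar g\le1$.

Write $g=\bar g+x$ and $x_{\rm out}=Mx+B(x,Q)$. Here $M$ is the linearization of the first term in Eq. (8), taken at $J=0$ in case (i) and at $\zeta=0$ in case (ii). In case (i), $M^k$ is $\star$-convolution with the kernel whose transform is $\bar g(s_n)^{2k}$. With $E=2-2\cos\varphi$, this kernel is

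$$
M_k(\tau)=\frac2\pi\int_0^\pi d\varphi\,\sin(2k\varphi)\sin\varphi\;e^{-\tau E}\,[1-f(E)]. \tag{11}
$$

In case (ii), $M^k$ is dominated by the same kernel at $\zeta=0$, because $\chi\le1$.

The terms 1 and $f$ in Eq. (11) give Fourier coefficients of smooth odd functions, of widths $a=(1+\tau)^{-1/2}$ and $a=\epsilon$, respectively. Estimating them directly, or after two integrations by parts, bounds them by a constant times $\min(a^2,k^{-2})$. Therefore

$$
\sum_{k\ge1}|M_k(\tau)|\lesssim(1+\tau)^{-1/2}. \tag{12}
$$

Consider the ball $|x(\tau)|\le\kappa\beta^{-1}(1+\tau)^{-1/2}$, $|Q/J^2-1/4|\le C_1\epsilon$, on which Eq. (8) applies. The function $B$ has three parts:

- The part nonlinear in $x$ is $x\star x$ convolved with integrable kernels, by the resolvent identity. It is $\lesssim\kappa^2\beta^{-2}$.
- The terms left out of $M$ are $\lesssim\theta\beta^{-3/2}(1+\tau)^{-1/2}$. In case (i) this follows from $1-\chi\le\lambda\beta^{-3/2}\tau$. In case (ii) it follows from Eq. (9), applied to the terms $m\ge1$ of Eq. (4).
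- The third part is $R$.

Convolving these bounds with Eq. (12) gives

$$
\sum_{k\ge0}|M^kB|\le\big[C'(\kappa^2+\theta)+C''\epsilon L^2\big]\,\beta^{-1}(1+\tau)^{-1/2}, \tag{13}
$$

where $C'$ depends only on $\zeta_0$ and $N$.

Choose $\kappa$ small, $\theta=\kappa^2$ and $C_1=10C_0$, and then take $\epsilon$ small. The analytic map $(x,Q)\mapsto(\sum_kM^kB,\,Q_{\rm out})$ sends the ball into one ten times smaller. By Cauchy's estimate it is a contraction on the ball of half the radius, and it has a unique fixed point there. The same holds with $R$ omitted, and that fixed point defines $\chi^{1/2}b$. The two fixed points differ by at most a constant times the last term of Eq. (13). Since $\beta^{-1}(1+\tau)^{-1/2}\lesssim w$ and $\chi=1+O(\epsilon)$, Eq. (7) follows.

To see that the solution is physical, note that $\bar g$ is a positive superposition of exponentials. In case (ii) this holds because every positive power of $\chi$ is such a superposition. The map $\mathcal G$ at $\zeta=0$ preserves the property, being the propagator of a level coupled to a continuum.

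Start the ordinary self-consistency iteration from $\bar g$ and $Q=J^2/4$. Each step solves a Hamiltonian impurity problem, so the spectral functions stay nonnegative. The iterates are $x_r=\sum_{k<r}M^kB(x_{r-1-k},Q_{r-1-k})$, and they remain in the ball because the bounds on $B$ are pointwise. The tail of the sum over $k$ tends to zero. By the contraction estimate, the upper limit of their distance from the fixed point is then at most half of itself, and so vanishes. This completes the proof.

We now restore $t$ and turn to the optical conductivity. The bonds are given random orientations, so that currents on different bonds are uncorrelated and there are no vertex corrections, as in Ref. [15]. With $e=\hbar=1$, the current correlation per site, summed over directions, is

$$
\Lambda(\tau)=N\zeta t^2g(\tau)g(\beta-\tau)=\int_{-\infty}^\infty\frac{d\omega}\pi\,\frac{\omega\,\sigma(\omega)e^{-\tau\omega}}{1-e^{-\beta\omega}} . \tag{14}
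$$

Convergence of Laplace transforms of positive measures implies weak convergence. Equation (7) therefore determines $\sigma(\omega)$ as $\delta\to0$, averaged over any fixed window of $\omega/T$, however narrow. At $J=0$ we obtain

$$
\sigma(\omega)=\pi Nt^2\int dE\,A_0(E)A_0(E+\omega)\frac{f(E)-f(E+\omega)}\omega,\qquad\delta=N\int dE\,A_0(E)f(E). \tag{15}
$$

For $N=2$ the holes become degenerate below

$$
E_F=(3\pi\delta/4)^{2/3}\,t .
$$

At fixed $T/E_F$ the relative error of $\Lambda(\tau)$ is $O(\delta^{1/3}\ln^2\delta)$. The spectrum (15) is flat up to $\omega\sim\max(T,E_F)$. Beyond that, for $\omega\ll t$, it has the non-Drude falloff $\delta(t/\omega)^{1/2}$, which joins the one-hole result [7]. The one-particle spectrum that follows from Eqs. (2) and (6) is $A_0(E)[1+(N^2-1)f(E)]$. The band is therefore not rigid: its weight is four times larger on the side of the Fermi level that is filled with holes.

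The midinfrared peak is produced by the exchange. This part is an ordinary asymptotic analysis of Eq. (5) for $\zeta\to0$, and we do not give error bounds for it. The factor $\chi$ is the Laplace transform of a Gaussian with mean $\gamma\beta$ and variance $2\gamma$, which is the distribution of the exchange energy spent in one hop. Thus $(\chi b)(s)$ is the average of $b(s+\Omega)$ over this distribution of $\Omega$. Near the band edge we put $b=(1-U)/t$ and expand, which gives

$$
U^2-s/t=\gamma\,(\beta U'+U''),\qquad U\to\sqrt{s/t}\ \text{ at large }s. \tag{16}
$$

The natural energy scale is $T_s=(\gamma^2t)^{1/5}$. For $T\gg T_s$, Eq. (16) is the first Painlevé equation, which also describes the edges of random band matrices [20].

For $T\ll T_s$ the term $U''$ is small, and $U=-\gamma\beta\,\psi'/\psi$ with

$$
\psi={\rm Ai}(s/\omega_A),\qquad\omega_A=t^{1/3}\,(3J^2/16T)^{2/3}.
$$

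The spectrum for creating a hole then consists of levels $E_n=a_n\omega_A$, each of weight $\gamma\beta/t$, where $-a_n$ are the zeros of Ai.

The spectrum for removing a hole is $A^<\propto e^{\beta s}\,{\rm Im}\,U$ at $s=-E$. By Eq. (16) it obeys $\gamma(\partial_s^2-\beta\partial_s)A^<=2A^<\,{\rm Re}\,U$. Dropping the second derivative gives $A^<\propto\psi^2$ for $E<E_1$. Above $E_1$ it is exponentially small, because ${\rm Im}\,U$ cannot grow exponentially. Normalizing $A^<$ to $\delta$ and inserting both spectra in Eq. (14), we find for $\omega\gg T$

$$
\sigma(\omega)=\pi\delta\sqrt{\frac t{\omega_A}}\sum_{a_n<a_1+\tilde\omega}\frac{{\rm Ai}^2(\tilde\omega-a_n)}{\tilde\omega\,{\rm Ai}'(-a_1)^2},\qquad\tilde\omega=\frac\omega{\omega_A}. \tag{17}
$$

This rises linearly in $\omega$, peaks near $\omega_A$, and then approaches $\delta(t/\omega)^{1/2}$. Airy spectra are familiar from the string picture of the Néel state [9,21]. Here they arise in a paramagnet, with the string tension $3J^2/16T$, so the peak moves up on cooling.

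The total optical weight at $J=0$ is $\int\sigma\,d\omega=\pi\int_0^\beta\Lambda\,d\tau=2\pi t\delta\,[1+o(1)]$, which is linear in the doping. The limiting spectrum (15), however, has no delta function at $\omega=0$. At fixed $T/E_F$ we have $\sigma T\sim\delta^{4/3}t$, so the Drude weight is $o(\delta^{4/3}t)$. At these temperatures the weight linear in $\delta$ is entirely incoherent.

We define the resistivity $\rho$ by taking $\omega\to0$ after the limit $\delta\to0$. An integration by parts in Eq. (15) gives

$$
\frac1\rho=\frac N{2\pi t^2}\int_0^{4t}(2t-E)f(E)\,dE .
$$

For $N=2$ and $T\ll t$ this becomes

$$
\rho=\frac{\pi t}{2T\ln(1+\zeta)},\qquad\delta=-\frac1{\sqrt\pi}\Big(\frac Tt\Big)^{3/2}{\rm Li}_{3/2}(-\zeta), \tag{18}
$$

so that $\delta^{2/3}\rho$ is a function of $T/E_F$ alone.

For the opposite order of limits, $\sigma(0)=(\beta/2)\int dt'\,\Lambda(\beta/2+it')$ has a nonnegative integrand. Fatou's lemma then makes Eq. (18) an asymptotic upper bound on the resistivity. Our estimate does not exclude an additional narrow peak of vanishing relative weight.

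For $T\gtrsim t$, Eq. (15) remains exact to first order in $\delta$, since only diagrams with $\nu=1$ contribute. One formula therefore covers three regimes:

$$
\rho\simeq\begin{cases}\dfrac{3\pi T}{8\delta t},&T\gg t,\\[2mm]\dfrac{\sqrt\pi}{2\delta}\Big(\dfrac Tt\Big)^{1/2},&E_F\ll T\ll t,\\[2mm]\dfrac{\pi t}{2E_F}\Big(1+\dfrac{\pi^2T^2}{12E_F^2}\Big),&T\ll E_F .\end{cases} \tag{19}
$$

The first two are the known one-hole laws [6,8]. The degenerate regime and the crossover (18) are new. With exchange, extending Eq. (17) down to $\omega\sim T$ suggests an upturn $\rho\sim J^2/(\delta T^2)$ below $T_s$ for dilute holes. This last statement is only an estimate.

The twofold degeneracy has a simple origin. On a tree, two holes can change places only by passing each other at a junction, and this transposes two spins. In a disordered spin background the transposition has expectation $1/N$, which is the exchange weight of a gas with $N$ species. The proof shows that this counting holds for exchanges of any number of holes, because diagrams with four clusters are rare. In this regime the charge carriers are thus not spinless holons.

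The solution has definite limits. The coordination is infinite, and $J\ll T$. The corrections decrease only as $\delta^{1/3}$, so we do not claim quantitative accuracy at the dopings of the copper oxides. Uniqueness is proved only within the ball used above. The limit $T/E_F\to0$ is taken after $\delta\to0$, so it does not reach the Fermi liquid found numerically at still lower temperature [12].

Within these limits, the non-Drude falloff and the midinfrared peak found in Ref. [3] have controlled counterparts, with a different exponent and energy scale. The linear resistivity does not extend below $T\sim t$. Where it is seen at lower temperature [3–5], it must rely on something absent here, such as closed lattice paths, larger doping, or magnetic correlations at $T\lesssim J$.

In summary, we have solved the lightly doped $t$-$J$ model at infinite coordination down to temperatures at which the holes are degenerate, with an explicit error bound. The problem reduces to Eq. (5). At $J=0$ the holes form an ideal two-component Fermi gas, with the conductivity (15) and the resistivity (18). For dilute holes the same equation gives the midinfrared band (17).

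---

[1] S. Uchida *et al.*, Phys. Rev. B **43**, 7942 (1991); H. Takagi *et al.*, Phys. Rev. Lett. **69**, 2975 (1992).

[2] P. W. Anderson, Science **235**, 1196 (1987); F. C. Zhang and T. M. Rice, Phys. Rev. B **37**, 3759 (1988).

[3] S. Feng and Z. Huang, "Charge Dynamics from Copper Oxide Materials," Phys. Lett. A **232**, 293 (1997).

[4] J. Jaklič and P. Prelovšek, Adv. Phys. **49**, 1 (2000); S. Fratini *et al.*, arXiv:2412.04322; E. Tulipman, V. Oganesyan, T. P. Devereaux, and S. A. Kivelson, arXiv:2609.19264.

[5] S. Liu, A. Kumar, Y. Ma, P. W. Phillips, H. J. Changlani, and B. A. Bernevig, arXiv:2611.10124.

[6] W. F. Brinkman and T. M. Rice, Phys. Rev. B **2**, 1324 (1970).

[7] T. M. Rice and F. C. Zhang, Phys. Rev. B **39**, 815 (1989).

[8] W. Metzner, P. Schmit, and D. Vollhardt, Phys. Rev. B **45**, 2237 (1992).

[9] R. Strack and D. Vollhardt, Phys. Rev. B **46**, 13852 (1992); D. E. Logan and M. P. H. Stumpf, arXiv:cond-mat/9809150; E. Cappelluti, S. Ciuchi, and S. Fratini, arXiv:0705.1944.

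[10] A. Georges, G. Kotliar, W. Krauth, and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996).

[11] G. Pálsson and G. Kotliar, Phys. Rev. Lett. **80**, 4775 (1998); X. Deng *et al.*, Phys. Rev. Lett. **110**, 086401 (2013).

[12] R. Žitko, D. Hansen, E. Perepelitsky, J. Mravlje, A. Georges, and B. S. Shastry, arXiv:1309.5284.

[13] E. Perepelitsky *et al.*, arXiv:1608.01600.

[14] O. Parcollet and A. Georges, Phys. Rev. B **59**, 5341 (1999).

[15] H. Guo, Y. Gu, and S. Sachdev, Ann. Phys. (N.Y.) **418**, 168202 (2020).

[16] P. A. Nosov, E. Khalaf, and P. Ledwith, arXiv:2605.20171.

[17] J. L. Smith and Q. Si, Phys. Rev. B **61**, 5184 (2000); J. Otsuki and D. Vollhardt, Phys. Rev. Lett. **110**, 196407 (2013).

[18] P. Werner, A. Comanac, L. de' Medici, M. Troyer, and A. J. Millis, Phys. Rev. Lett. **97**, 076405 (2006).

[19] S. K. Lando and A. K. Zvonkin, *Graphs on Surfaces and Their Applications* (Springer, Berlin, 2004), Chap. 1.

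[20] P. G. Silvestrov, arXiv:cond-mat/9503077.

[21] L. N. Bulaevskii, E. L. Nagaev, and D. I. Khomskii, Sov. Phys. JETP **27**, 836 (1968); B. I. Shraiman and E. D. Siggia, Phys. Rev. Lett. **60**, 740 (1988).
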